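\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf A short existence proof for $N$-Laplacian problems with critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Perera that the Dirichlet problem for $- \Delta_N\, u = \lambda\, |u|^{N-2}\, u\, e^{|u|^{N/(N-1)}}$ in a bounded domain has a nontrivial solution whenever $\lambda > 0$ is not an eigenvalue. We maximize the energy along rays and take a minimax of the resulting functional over odd maps of spheres. No index theory, linking theorem, or regularity theory is needed, and the necessary compactness is proved directly. The same functional also gives their multiplicity theorem without a pseudo-index.
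\end{abstract}

\section{Introduction and main results}

Let $\Omega \subset \R^N$, $N \ge 2$, be a bounded domain. Br\'ezis and Nirenberg \cite{BN} showed that for $N \ge 4$ the critical equation $- \Delta u = \lambda u + |u|^{4/(N-2)}\, u$ has a positive solution in $H^1_0(\Omega)$ if $\lambda > 0$ lies below the first eigenvalue. Nontrivial solutions for larger $\lambda$ were found by Capozzi et al.\ \cite{CFP}, and for the $p$-Laplacian with $p < N$ by Degiovanni and Lancelotti \cite{DL2}.

For $p = N$ the role of the Sobolev inequality is taken over by the inequality of Trudinger \cite{T} and Moser \cite{M},
\begin{equation} \label{TM}
\sup_{u \in W,\; \norm{u} \le 1}\, \int_\Omega e^{\alpha_N |u|^{N'}} dx < \infty.
\end{equation}
Here $W = W^{1,N}_0(\Omega)$, $\norm{u}^N = \int_\Omega |\nabla u|^N dx$, $N' = N/(N-1)$, and $\alpha_N = N \omega^{1/(N-1)}$, where $\omega$ is the area of the unit sphere of $\R^N$. The corresponding critical problem is
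\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_N\, u & = \lambda\, |u|^{N-2}\, u\, e^{|u|^{N'}} && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
It was solved by Adimurthi \cite{A} for $\lambda > 0$ below the first eigenvalue (see also do \'O \cite{dO}), and by de Figueiredo et al.\ \cite{dFMR} for larger $\lambda$ when $N = 2$. Our purpose is to give a simple proof of the following theorem of Yang and Perera \cite[Theorem 1.1]{YP}.

\begin{theorem} \label{T1}
Problem \eqref{P} has a nontrivial solution for every $\lambda > 0$ outside the Dirichlet spectrum of $- \Delta_N$ in $\Omega$.
\end{theorem}

The proof in \cite{YP} rests on a linking theorem derived from the piercing property of the cohomological index of Fadell and Rabinowitz \cite{FR}. To apply it one needs the indices of the sublevel sets of the Rayleigh quotient
\[
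\Psi(u) = \frac{\norm{u}^N}{\int_\Omega |u|^N dx}, \quad u \in W \setminus \set{0},
\]
a theorem of \cite{DL2} providing subsets of the same index that are bounded in $L^\infty \cap C^{1,\alpha}_{\rm loc}$, cutoff estimates on these subsets, and the compactness and existence theorems of \cite{A}. Later work on related problems, such as Ho and Perera \cite{HoP}, Hajaiej and Perera \cite{HaP}, and Choudhuri \cite{C}, also relies on linking and the cohomological index.

We replace the energy $\Phi$ by its maximum along rays, $J(u) = \max_{t \ge 0} \Phi(tu)$. This functional is familiar from the Nehari manifold method (see Szulkin and Weth \cite{SW}), where it is minimized. For $\lambda$ above the first eigenvalue its minimum is of no use, since $J = 0$ on $\set{\Psi \le \lambda}$. However, $J$ is still even and $C^1$ on all of $W \setminus \set{0}$. So one and the same minimax over odd maps of spheres can be applied to $\Psi$ and to $J$. For $\Psi$ it gives the eigenvalues $\mu_k$ of Dr\'abek and Robinson \cite{DR}. If $\mu_k < \lambda < \mu_{k+1}$, the $(k+1)$st level of $J$ is positive by the definition of $\mu_{k+1}$. It is below the compactness threshold because, by the definition of $\mu_k$, $J$ vanishes on an odd image of $S^{k-1}$, and one Moser function extends this to an odd image of $S^k$. No intersection property has to be proved. The complete argument is in Sections \ref{S2}--\ref{S4}. Apart from textbook analysis, it uses only \eqref{TM} and the Borsuk-Ulam theorem.

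Several ingredients are borrowed. Separating a concentrating function from the lower modes by disjoint supports is done in Gazzola and Ruf \cite{GR} and in \cite{YP}, and without regularity theory, for $p < N$, in \cite[Lemma 4.3]{C}. Clapp and Weth \cite{CW} use concentrating functions to raise the dimension of odd maps in the semilinear Br\'ezis-Nirenberg problem. In \cite{HaP} the maximum along fibers serves to estimate a linking level. The estimates in Lemmas \ref{LJ}\,(iii) and \ref{LMoser} and in \eqref{upper} below are versions of those in \cite{YP}. Lemma \ref{Lweak} follows the standard argument of \cite{A,dFMR,dO} (see also \cite[Proposition 2.1]{HoP}), with the truncation of Boccardo and Murat \cite{BM}.

The functional $J$ also shortens the proof of the multiplicity result in \cite{YP}, whose semilinear predecessors are due to Cerami et al.\ \cite{CFS} and Adimurthi and Yadava \cite{AY}. Here the cohomological index $i$ is part of the statement, which concerns the eigenvalues
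\[
\lambda_k = \inf \Big\{\sup_M \Psi : M \subset \M \text{ symmetric},\ i(M) \ge k\Big\}, \qquad \M = \set{u \in W : \norm{u} = 1},
\]
introduced by Perera \cite{P}.

\begin{theorem} \label{T2}
Let $k \ge 0$ and $m \ge 1$. If $0 < \lambda < \lambda_{k+1}$ and
\begin{equation} \label{gap}
\lambda_{k+m} < \lambda + \bigg(\frac{N \alpha_N^{N-1}}{|\Omega|}\bigg)^{1/N} \lambda^{1/N'},
\end{equation}
then problem \eqref{P} has at least $m$ pairs of nontrivial solutions. If $\lambda_{k+1} = \lambda_{k+m}$, they can be chosen to tend to zero in $W$ as $\lambda \nearrow \lambda_{k+1}$.
\end{theorem}

This contains \cite[Theorem 1.2]{YP}, where $\lambda > \lambda_k$ and the last factor in \eqref{gap} is $\lambda_k^{1/N'}$.

We note finally that the proof of Theorem \ref{T1} excludes only the eigenvalues $\mu_k$, while the proof in \cite{YP} excludes only the $\lambda_k$. That version is recovered in Remark \ref{Rem}.

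\section{An abstract minimax principle} \label{S2}

In this section $W$ may be any infinite dimensional Banach space. For $k \ge 1$, let $\Gamma_k$ be the set of odd continuous maps from the unit sphere $S^{k-1} \subset \R^k$ to $W \setminus \set{0}$. We need the following form of the classical minimax principle.

\begin{theorem} \label{Tmm}
Let $I \ge 0$ be a $C^1$-functional on $W \setminus \set{0}$ with $I(tu) = I(u)$ for all real $t \ne 0$, and set
\[
c_k(I) := \inf_{\gamma \in \Gamma_k}\, \max_{y \in S^{k-1}}\, I(\gamma(y)).
\]
Then there is a sequence $(w_n)$ with $\norm{w_n} = 1$, $I(w_n) \to c_k(I)$, and $I'(w_n) \to 0$.
\end{theorem}

\begin{proof}
Suppose not, and write $c = c_k(I)$. By homogeneity, there is a $\delta > 0$ such that $\norm{u} \norm{I'(u)} > \delta$ on $Z = \set{|I - c| \le \delta}$. So for each $u_0 \ne 0$ there is a vector $v$, with $v = 0$ if $u_0 \notin Z$, such that for all $u$ near $u_0$,
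\begin{equation} \label{pg}
\norm{v} \le \norm{u}, \qquad I'(u)\, v \le 0, \qquad I'(u)\, v \le - \delta \ \text{ if } u \in Z.
\end{equation}
These conditions are convex in $v$ and invariant under $(u,v) \mapsto (-u,-v)$. Gluing the vectors by a locally Lipschitz partition of unity and taking the odd part, we get an odd locally Lipschitz vector field $v(u)$ on $W \setminus \set{0}$ satisfying \eqref{pg}. Its flow $\eta_t$ is odd, and exists for all $t \ge 0$ since $e^{-t} \norm{u} \le \norm{\eta_t(u)} \le e^t \norm{u}$. By \eqref{pg}, $\eta_2$ maps $\set{I \le c + \delta}$ into $\set{I \le c - \delta}$. Take $\gamma \in \Gamma_k$ with $I \circ \gamma \le c + \delta$. Then $\eta_2 \circ \gamma \in \Gamma_k$ contradicts the definition of $c$.
\end{proof}

\section{Variational setting} \label{S3}

Let $f(t) = |t|^{N-2}\, t\, e^{|t|^{N'}}$, $F(t) = \int_0^t f(s)\, ds$, and
\[
\Phi(u) = \frac{1}{N} \norm{u}^N - \lambda \int_\Omega F(u)\, dx, \qquad c^\ast = \frac{\alpha_N^{N-1}}{N}.
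\]
By \eqref{TM} and the density of bounded functions, $\int_\Omega e^{a |u|^{N'}} dx$ is finite and locally bounded on $W$ for each $a > 0$. Hence $\Phi$ is $C^1$, and its critical points are the weak solutions of \eqref{P}. We will use the standard inequality
\begin{equation} \label{mono}
\left(|\xi|^{N-2}\, \xi - |\zeta|^{N-2}\, \zeta\right) \cdot (\xi - \zeta) \ge 2^{2-N}\, |\xi - \zeta|^N, \quad \xi, \zeta \in \R^N.
\end{equation}
The first lemma is known \cite{DR}, and we include its proof for completeness.

\begin{lemma} \label{Leig}
The numbers $\mu_k := c_k(\Psi)$ are eigenvalues of $- \Delta_N$, and $\sup_k \mu_k = \infty$.
\end{lemma}

\begin{proof}
Theorem \ref{Tmm} gives $w_n$ with $\norm{w_n} = 1$, $\Psi(w_n) \to \mu_k > 0$, and
\[
\Psi'(w_n) = N \Psi(w_n) \left(- \Delta_N\, w_n - \Psi(w_n)\, |w_n|^{N-2}\, w_n\right) \to 0.
\]
Along a subsequence $w_n$ converges in $L^N(\Omega)$, so $\Delta_N\, w_n$ converges in $W^\ast$, and $(w_n)$ is Cauchy in $W$ by \eqref{mono}. Its limit is an eigenfunction for $\mu_k$.

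Given $a > 0$, the closure in $L^N(\Omega)$ of $\set{u \in W : \int_\Omega |u|^N dx = 1,\ \Psi(u) \le a}$ is compact and omits $0$. So there are finitely many $\ell_1,\dots,\ell_m \in L^N(\Omega)^\ast$ with no common zero on it. For any $\gamma \in \Gamma_{m+1}$, the odd map $(\ell_1,\dots,\ell_m) \circ \gamma : S^m \to \R^m$ has a zero $y$ by the Borsuk-Ulam theorem, and then $\Psi(\gamma(y)) > a$. Thus $\mu_{m+1} \ge a$.
\end{proof}

For $u \ne 0$ and $t \ge 0$,
\[
\frac{d}{dt}\, \Phi(tu) = t^{N-1}\, h(t,u), \qquad h(t,u) := \norm{u}^N - \lambda \int_\Omega |u|^N e^{|tu|^{N'}} dx,
\]
and $h(\cdot,u)$ decreases strictly to $- \infty$. So $\Phi(tu)$ has a unique maximum point $t = \tau(u)$ in $[0,\infty)$, and
\begin{equation} \label{sign}
h(t,u) \text{ has the sign of } \tau(u) - t \text{ for every } t > 0.
\end{equation}
Set
\[
J(u) := \max_{t \ge 0}\, \Phi(tu) = \Phi(\tau(u)\, u).
\]
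Clearly $J \ge 0$, and $J(tu) = J(u)$ for all real $t \ne 0$.

\begin{lemma} \label{LJ}
The functional $J$ has the following properties:
\begin{enumerate}
\item[\rm (i)] $J$ is $C^1$ on $W \setminus \set{0}$, with $J'(u) = \tau(u)\, \Phi'(\tau(u)\, u)$;
\item[\rm (ii)] $J = 0$ on $\set{\Psi \le \lambda}$;
\item[\rm (iii)] $J$ is bounded away from zero on $\set{\Psi \ge \mu}$ if $\mu > \lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{sign}, the sets $\set{\tau > t}$ and $\set{\tau < t}$ are open for all $t > 0$, so $\tau$ is continuous. By maximality,
\[
\Phi(\tau(u)\, v) - \Phi(\tau(u)\, u) \le J(v) - J(u) \le \Phi(\tau(v)\, v) - \Phi(\tau(v)\, u).
\]
As $v \to u$, both bounds equal $\tau(u)\, \Phi'(\tau(u)\, u)\, (v - u) + o(\norm{v - u})$ by the mean value theorem.

(ii) Here $h(0,u) \le 0$, so $\tau(u) = 0$.

(iii) Let $\norm{u} = 1$, $\Psi(u) \ge \mu$, and $2t^{N'} \le \alpha_N$. Since $F(s) \le |s|^N/N + |s|^{N+N'} e^{|s|^{N'}}$, the Cauchy-Schwarz inequality, \eqref{TM}, and the Sobolev embedding give
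\[
J(u) \ge \Phi(tu) \ge \frac{t^N}{N} \left(1 - \frac{\lambda}{\mu}\right) - C\, t^{N+N'},
\]
with $C$ independent of $u$ and $t$. The right-hand side is positive for small $t > 0$.
\end{proof}

\begin{lemma} \label{Lweak}
If $\norm{w_n} = 1$, $J(w_n) \to c \in (0,c^\ast)$, and $J'(w_n) \to 0$, then a subsequence of $u_n = \tau(w_n)\, w_n$ converges weakly to a nontrivial solution of \eqref{P}.
\end{lemma}

\begin{proof}
We have $\Phi(u_n) \to c$. Since $\tau(w_n)^N \ge N J(w_n)$, Lemma \ref{LJ}\,(i) gives $\Phi'(u_n) \to 0$. By the definition of $\tau$,
\begin{equation} \label{neh}
\norm{u_n}^N = \lambda \int_\Omega u_n f(u_n)\, dx.
\end{equation}
The ratio
\begin{equation} \label{ratio}
\frac{N F(t)}{t f(t)} = N \int_0^1 s^{N-1}\, e^{- (1 - s^{N'})\, |t|^{N'}} ds
\end{equation}
decreases strictly from $1$ to $0$ as $|t|$ goes from $0$ to $\infty$. In particular $2N F(t) \le t f(t) + C$, so \eqref{neh} gives $\norm{u_n}^N \le 2N \Phi(u_n) + C \lambda\, |\Omega|$. Thus both sides of \eqref{neh} are bounded, and along a subsequence $u_n \to u$ weakly and a.e. Since $f(t)$ and $F(t)$ are $o(t f(t))$ as $|t| \to \infty$, Vitali's theorem gives $f(u_n) \to f(u)$ and $F(u_n) \to F(u)$ in $L^1(\Omega)$.

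The truncations $z_n = \max \set{-1,\min \set{u_n - u,1}}$ satisfy $|z_n| \le 1$ and tend weakly to zero in $W$. So by \eqref{mono},
\[
2^{2-N} \norm{z_n}^N \le (\Phi'(u_n) - \Phi'(u))\, z_n + \lambda \int_\Omega (f(u_n) - f(u))\, z_n\, dx \to 0.
\]
Hence $\nabla u_n \to \nabla u$ a.e.\ along a further subsequence, and $|\nabla u_n|^{N-2}\, \nabla u_n \to |\nabla u|^{N-2}\, \nabla u$ weakly in $L^{N'}$. It follows that $\Phi'(u)\, \varphi = \lim \Phi'(u_n)\, \varphi = 0$ for all $\varphi \in C^\infty_c(\Omega)$, so $u$ is a solution.

If $u = 0$, then $\int_\Omega F(u_n)\, dx \to 0$ and $\norm{u_n}^N \to Nc < \alpha_N^{N-1}$. By \eqref{TM}, $\int_\Omega e^{q |u_n|^{N'}} dx$ is then bounded for some $q > 1$. Since $t f(t) = o(e^{q |t|^{N'}})$, Vitali's theorem and \eqref{neh} give $\norm{u_n} \to 0$, contradicting $c > 0$.
\end{proof}

\section{Proof of Theorem \ref{T1}} \label{S4}

After a translation, $0 \in \Omega$. For a ball $B_r = B_r(0) \Subset \Omega$ and $L > 0$, consider the function of Moser \cite{M},
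\[
v_{r,L}(x) = \min \set{1,\, \frac{1}{L} \log^+ \frac{r}{|x|}}.
\]
It vanishes outside $B_r$, equals $1$ on $B_{re^{-L}}$, and satisfies $\norm{v_{r,L}}^N = \omega L^{1-N}$.

\begin{lemma} \label{LMoser}
If $\lambda\, r^N L^{N-1} > N$, then $J(v_{r,L}) < c^\ast$.
\end{lemma}

\begin{proof}
Let $v = v_{r,L}$ and $t = (NL)^{1/N'}$. Integrating only over $B_{re^{-L}}$ gives
\[
h(t,v) \le \omega L^{1-N} - \lambda\, \omega\, r^N/N < 0.
\]
So $\tau(v) < t$ by \eqref{sign}, and $J(v) < t^N \norm{v}^N/N = N^{N-1}\, \omega/N = c^\ast$ since $F \ge 0$.
\end{proof}

\begin{lemma} \label{Lhole}
Let $K$ be a compact symmetric subset of $U = \set{\Psi < \lambda}$. Then there are a ball $B_r \Subset \Omega$ and an odd continuous map $g : K \to U$ such that every $g(u)$ vanishes on $B_r$.
\end{lemma}

\begin{proof}
The functions that vanish near the origin are dense in $W$. Indeed, for $\varphi \in C^\infty_c(\Omega)$ and $B_R \Subset \Omega$, $(1 - v_{R,L})\, \varphi$ is such a function, and $\norm{v_{R,L}\, \varphi} \le C_\varphi \norm{v_{R,L}} \to 0$ as $L \to \infty$.

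The open set $U$ contains the $\eps$-neighborhood of $K$ for some $\eps > 0$. Cover $K$ by open $\eps$-balls whose centers form a finite symmetric set $E$ of functions vanishing near the origin. All of them vanish on some $B_r$. The Schauder projection
\[
g(u) = \frac{\sum_{w \in E}\, (\eps - \norm{u - w})^+\, w}{\sum_{w \in E}\, (\eps - \norm{u - w})^+}
\]
is odd and continuous, and $\norm{g(u) - u} < \eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Leig}, there is a least $k \ge 0$ with $\mu_{k+1} > \lambda$. Let $c = c_{k+1}(J)$. By Theorem \ref{Tmm}, Lemma \ref{LJ}\,(i), and Lemma \ref{Lweak}, it is enough to show that $0 < c < c^\ast$.

The image of every map in $\Gamma_{k+1}$ meets $\set{\Psi \ge \mu_{k+1}}$, by the definition of $\mu_{k+1}$. So $c > 0$ by Lemma \ref{LJ}\,(iii).

If $k = 0$, the map $\pm 1 \mapsto \pm v_{r,L}$ and Lemma \ref{LMoser} give $c < c^\ast$. Let $k \ge 1$. Then $\mu_k < \lambda$ because $\lambda$ is not an eigenvalue, so some $\gamma \in \Gamma_k$ takes values in $U$. Composing it with the map in Lemma \ref{Lhole}, we may assume that every $\gamma(y)$ vanishes on a fixed ball $B_r$. Choose $v = v_{r,L}$ with $J(v) < c^\ast$ and define
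\begin{equation} \label{susp}
\widetilde{\gamma}(sy,t) = s\, \gamma(y) + tv, \qquad y \in S^{k-1},\ s \ge 0,\ s^2 + t^2 = 1.
\end{equation}
This map is odd and continuous on $S^k$. Since $\gamma(y) = 0$ in $B_r$ and $v = 0$ outside $B_r$, it omits $0$, and for all $\rho \ge 0$,
\[
\Phi(\rho\, \widetilde{\gamma}(sy,t)) = \Phi(\rho s\, \gamma(y)) + \Phi(\rho t v) \le J(\gamma(y)) + J(v) = J(v)
\]
by Lemma \ref{LJ}\,(ii). Hence $\widetilde{\gamma} \in \Gamma_{k+1}$ and $c \le J(v) < c^\ast$.
\end{proof}

\section{Proof of Theorem \ref{T2}} \label{S5}

To count solutions we need strong convergence in Lemma \ref{Lweak}.

\begin{lemma} \label{LPS}
Critical points of $J|_\M$ are critical points of $J$, and $J|_\M$ satisfies the Palais-Smale condition at every level $c \in (0,c^\ast)$.
\end{lemma}

\begin{proof}
For $w \in \M$ and $v \in W$, the vector $v - \langle - \Delta_N\, w,v \rangle\, w$ is tangent to $\M$ at $w$ and has norm at most $2 \norm{v}$. As $J'(w)\, w = 0$, this gives $\norm{J'(w)} \le 2 \norm{(J|_\M)'(w)}$. The first claim follows, and Lemma \ref{Lweak} applies to any Palais-Smale sequence $(w_n)$ of $J|_\M$ at level $c$.

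Let $u_n$ and $u \ne 0$ be as in the proof of that lemma. Since $\nabla u_n \to \nabla u$ a.e., the Br\'ezis-Lieb lemma \cite{BL} gives
\[
\norm{u_n - u}^N = \norm{u_n}^N - \norm{u}^N + o(1) \to N (c - \Phi(u)).
\]
Here $\Phi(u) = J(u) \ge 0$, so there is a $q > 1$ with $q^3 \norm{u_n - u}^{N'} \le \alpha_N$ for large $n$. Since $|u_n|^{N'} \le q\, |u_n - u|^{N'} + C_q\, |u|^{N'}$, H\"older's inequality with exponent $q$ and \eqref{TM} show that $\int_\Omega e^{q |u_n|^{N'}} dx$ is bounded. By Vitali's theorem and \eqref{neh}, $\norm{u_n}^N \to \lambda \int_\Omega u f(u)\, dx = \norm{u}^N$. So $u_n \to u$ and $w_n \to u/\norm{u}$.
\end{proof}

Set
\[
d_j = \inf \Big\{\sup_M J : M \subset \M \text{ symmetric},\ i(M) \ge j\Big\}.
\]
We use the Ljusternik-Schnirelmann theorem for even $C^1$-functionals on $\M$ (see Perera et al.\ \cite[Chapter 3]{PAO}): if $d_{k+1},\dots,d_{k+m}$ are finite and the Palais-Smale condition holds at these levels, then together they carry at least $m$ pairs of critical points.

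\begin{proof}[Proof of Theorem \ref{T2}]
Let $\lambda < \mu < \lambda_{k+1}$. Every symmetric $M \subset \M$ with $i(M) \ge k + 1$ meets $\set{\Psi \ge \mu}$, so $d_{k+1} > 0$ by Lemma \ref{LJ}\,(iii).

Next let $\nu > \lambda_{k+m}$, $\Psi(u) \le \nu$, and $\rho = \int_\Omega |tu|^N dx$. From $F(s) \ge |s|^N/N + |s|^{NN'}/(NN')$ and H\"older's inequality,
\begin{equation} \label{upper}
\Phi(tu) \le \frac{(\nu - \lambda)\, \rho}{N} - \frac{\lambda\, \rho^{N'}}{NN'\, |\Omega|^{1/(N-1)}} \le \frac{(\nu - \lambda)^N\, |\Omega|}{N^2\, \lambda^{N-1}}.
\end{equation}
So $J(u)$ obeys the same bound. Letting $\nu \searrow \lambda_{k+m}$ and using \eqref{gap},
\begin{equation} \label{levels}
0 < d_{k+1} \le \dots \le d_{k+m} \le \frac{(\lambda_{k+m} - \lambda)^N\, |\Omega|}{N^2\, \lambda^{N-1}} < c^\ast.
\end{equation}
By Lemma \ref{LPS}, $J$ has $m$ pairs of critical points $\pm w \in \M$ at these levels. They give $m$ distinct pairs of nontrivial solutions $\pm \tau(w)\, w$ by Lemma \ref{LJ}\,(i).

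Given $\eps > 0$, \eqref{ratio} yields a $\kappa > 0$, independent of $\lambda$, such that $t f(t) - N F(t) \ge \kappa\, (t f(t) - \eps)$ for all $t$. So each of these solutions $u$ satisfies
\[
N d_{k+m} \ge N \Phi(u) = \lambda \int_\Omega \big(u f(u) - N F(u)\big)\, dx \ge \kappa \left(\norm{u}^N - \eps \lambda\, |\Omega|\right).
\]
If $\lambda \nearrow \lambda_{k+1} = \lambda_{k+m}$, then $d_{k+m} \to 0$ by \eqref{levels}. Since $\eps$ is arbitrary, $\norm{u} \to 0$.
\end{proof}

\begin{remark} \label{Rem}
Problem \eqref{P} also has a nontrivial solution whenever $\lambda > 0$ is not one of the $\lambda_k$. The case $\lambda < \lambda_1 = \inf \Psi = \mu_1$ was treated in Section \ref{S4}, so let $\lambda_k < \lambda < \lambda_{k+1}$. As above, $d_{k+1} > 0$. The index of an open symmetric subset of $\M$ is the supremum of the indices of its compact symmetric subsets (see \cite[proof of Proposition 3.1]{DL1}), so $U \cap \M$ contains a compact symmetric set $K$ with $i(K) \ge k$. Formula \eqref{susp}, with the map $g : K \to U$ of Lemma \ref{Lhole} in place of $\gamma$, defines an odd map on the suspension of $K$, which has index $i(K) + 1$ (see \cite{FR}). Odd continuous maps do not lower the index, so the radial projection of its image to $\M$ has index at least $k + 1$. On this set $J \le J(v) < c^\ast$. Hence $d_{k+1} \in (0,c^\ast)$ is a critical value of $J$.
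\end{remark}

\end{document}
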